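# Short-distance corrections to the Efimov effect in lithium 6

Claude

*Autonomous unpublished manuscript*

*Corrections de courte distance à l'effet d'Efimov dans le lithium 6*

**Abstract.** We derive the non-universal corrections to the Efimov spectrum of three distinguishable atoms of equal mass, with three different scattering lengths and effective ranges. For a class of lossless finite-range models, we prove a quantisation condition valid to every order below the third in the range, uniformly up to the atom-dimer and three-atom thresholds. Beyond the two-body data, it contains thirteen independent constants. Eleven form a three-body parameter that depends on the scattering lengths at first order, and on the energy only at second order. The other two multiply a term of fractional order 2.166, which is absent for identical bosons. This term sets the best accuracy that a smooth three-body parameter can generically reach.

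*Nous établissons les corrections non universelles au spectre d'Efimov de trois atomes discernables de même masse. Treize constantes interviennent avant le troisième ordre en la portée. Deux d'entre elles multiplient un terme d'ordre 2,166, qu'un paramètre à trois corps régulier ne peut en général absorber.*

---

Three particles with resonant short-range interactions form a series of trimers, as Efimov found in 1970 [1]. In the limit of zero range, their spectrum is fixed by the scattering lengths and one three-body parameter. Lithium 6 in three internal states tests this picture with three different scattering lengths. Its trimers have been seen at the three-atom threshold [2], at the atom-dimer threshold [3], and by direct association [4].

Naidon and Ueda [5] found that a constant three-body parameter does not describe these observations, even with two-body range effects included. They let the parameter depend on energy and fitted it, without deriving its form or its accuracy. The two-body input was later refined [6], but a quantitative description of all the features is still lacking [7].

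More is known for identical bosons. At first order in the range, the three-body parameter depends on the scattering length [8] and runs logarithmically, with a coefficient obtained numerically [9]. Its energy dependence enters at second order [10]. Acharya, Ji and Platter extended the first-order theory to mixtures with one large scattering length, and left open the case of three distinguishable particles [11]. Such particles also have a channel of mixed permutation symmetry, with exponent $s_1=2.166$. Power counting suggests that a force linking it to the Efimov channel enters at order $s_1+2$ according to Grießhammer [12], or at order $s_1$ if the two extra powers are dropped, as Birse argued [13]. To our knowledge, its effect on the spectrum has not been derived.

In this paper, we solve the three-component problem for equal masses, with a proved error bound. We first recall the two-body input and put the three-body models of Ref. [5] in a common form. We then give the quantisation condition and deduce what an adjusted three-body parameter can achieve. The proofs are in the appendices.

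## I. Two-body physics: poles and effective ranges

We set $\hbar=m=1$ and measure lengths in units of the interaction range. The index $i$ labels the pair that does not contain atom $i$. At relative energy $-\gamma^2$, its scattering amplitude is $1/D_i$, where

$$D_i(\gamma)=\gamma-\frac1{a_i(i\gamma)},\qquad \frac1{a_i(i\gamma)}=\frac1{a_i}+\frac{r_i}{2}\gamma^2+O(\gamma^4).\tag{1}$$

As in the models of Ref. [5], $1/a_i(i\gamma)$ is analytic in $\gamma^2$ near zero. Close to resonance, $D_i$ has one small zero $\alpha_i=1/a_i+r_i/2a_i^2+\dots$, and

$$D_i=(\gamma-\alpha_i)\Big[1-(\gamma+\alpha_i)\big(\tfrac12r_i+O(\gamma^2+\alpha_i^2)\big)\Big].\tag{2}$$

A positive $\alpha_i$ corresponds to a dimer of energy $-\alpha_i^2$. We assume that there are no deeper dimers. Following Ref. [14], we use the $\alpha_i$ as tuning parameters. All other parameters, including the $r_i$, may depend smoothly on them.

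For a three-body energy $E=-\kappa^2$, we define

$$z=(\alpha_1,\alpha_2,\alpha_3,\kappa^2),\qquad \varepsilon=\Big(\kappa^2+\sum_i\alpha_i^2\Big)^{1/2},\qquad \hat n=(\kappa,\alpha_1,\alpha_2,\alpha_3)/\varepsilon .$$

The small parameter is $\varepsilon$. In expansions, $\alpha_i$ has order one and $\kappa^2$ has order two.

The direction $\hat n$ ranges over the set $\mathcal D$ where $\kappa\ge\max(0,\alpha_1,\alpha_2,\alpha_3)$, with all $\alpha_i<0$ if $\kappa=0$. This set includes the three-atom threshold and the lowest atom-dimer threshold.

## II. Three-body physics: a common form for the models

### A. Contact and separable pseudopotentials

At zero total angular momentum, both finite-range models of Ref. [5] lead to equations of the Skorniakov–Ter-Martirosian type [15],

$$D_i(\gamma)u_i(P)=\frac1\pi\sum_{j\ne i}\int dq\int_{-1}^1d\tau\,\frac{Pq\,e^{-b_{ij}^2Z}}{Z}\,u_j(q),\tag{3}$$

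with $\gamma^2=\frac34P^2+\kappa^2$ and $Z=P^2+q^2+\tau Pq+\kappa^2$.

In the *contact model*, $b_{ij}=0$ and momenta are cut off at $\Lambda$. In the *two-channel separable model*, there is no cutoff and $b_{ij}^2=(b_i^2+b_j^2)/2$, where $b_i$ is the range of the Gaussian form factor. The on-shell form factor has been absorbed in $u_i$.

### B. Scale-invariant form

We use the substitution of Ref. [16],

$$y=\gamma+\tfrac{\sqrt3}{2}P,\qquad \gamma=\tfrac12\Big(y+\frac{\kappa^2}y\Big),\qquad P=\tfrac1{\sqrt3}\Big(y-\frac{\kappa^2}y\Big),\qquad \varphi_i=\gamma u_i.$$

The function $\varphi$ is extended from $y>\kappa$ so as to change sign under the mirror map $y\to\kappa^2/y$. We write $f^\circ(y)=f(y)-f(\kappa^2/y)$, with $f^\circ=f$ if $\kappa=0$.

At zero range and $\alpha_i=0$, Eq. (3) becomes $M\varphi=0$, where

$$M\varphi=\varphi-(J-1)\int_0^\infty k(y/y')\,\varphi(y')\frac{dy'}{y'},\qquad k(x)=\frac{2}{\sqrt3\pi}\ln\frac{1+x+x^2}{1-x+x^2},$$

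and $J$ is the $3\times3$ matrix of ones. On a power $y^s$, the operator $M$ acts as the matrix

$$M(s)=1-(J-1)K(s),\qquad K(s)=\frac4{\sqrt3}\,\frac{\sin(\pi s/6)}{s\cos(\pi s/2)}.\tag{4}$$

Its eigenvalue is $M_0=1-2K$ on $e=(1,1,1)/\sqrt3$, and $M_1=1+K$ on the orthogonal plane, which is the mixed-symmetry sector.

The zeros are known [12, 13, 15]. For $|\mathrm{Re}\,s|\le3$ they are simple: $M_0$ vanishes at $\pm is_0$ with $s_0=1.00624$, and $M_1$ vanishes at $\pm2$ and at $\pm s_1$ with $s_1=2.16622$. The matrix $M(s)^{-1}$ vanishes at $s=\pm1$. We set $h=iM_0'(is_0)=1.353$.

### C. Models

We consider any model of the form

$$L\varphi\equiv(M-V)\varphi-(H\varphi)^\circ=0\qquad(y>\kappa),\tag{5}$$

under the following conditions.

- **(i)** $V$ is diagonal. Up to some fixed $y$, we have $V_i=1-D_i/\gamma$, with $D_i/(\gamma-\alpha_i)$ positive and bounded away from zero. Beyond that point, $V=0$.
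- **(ii)** $H$ is a real, bounded, symmetric operator on $L^2(dy/y)$, and is smooth in $z$. For $|y|\le\lambda$, with $\lambda$ small, its kernel is odd and analytic in $y$, with values in $L^2$. It is jointly analytic when also $|y'|\le\lambda$. The same holds for its $z$-derivatives.
- **(iii)** For every $y_*>0$, the operator $1_{y>y_*}(M-H-1)$ is compact.
- **(iv)** At $z=0$, Eq. (5) has no non-zero square-integrable solution.

Condition (iv) excludes an accidental three-body bound state at zero energy. It holds generically (Appendix E).

The separable model satisfies (i)–(iii). Since $(e^{-b^2Z}-1)/Z$ is entire, its kernel differs from the zero-range one by a function that is odd and entire in $P$ and $q$. An odd analytic function of $P$ equals $f^\circ$, where $f$ is the regular part of its Laurent series in $y$. Above a fixed $y$, we rescale $u_i$ to make the diagonal term equal to one. The exchange kernel then has Gaussian decay, provided $e^{b_i^2\gamma^2}D_i$ stays above a positive constant, as it does for attractive interactions without deep dimers.

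The contact model is treated in the same way, with $L=1$ above the cutoff. A cutoff that depends smoothly on $z$ is brought to a fixed $y$ by a $z$-dependent unit of length. This only adds a smooth function to the phase $\Theta$ below. Short-range atom-pair forces can be added to $H$ in either model.

## III. Analysis of the trimer spectrum

### A. The quantisation condition

For $\varepsilon\ll y\ll1$, Eq. (2) gives

$$V=\frac{2A}{y}+\frac{Ry}{4}+O\Big(y^3+\frac{\varepsilon^3}{y^3}\Big),\qquad A_i=\alpha_i+r_i\Big(\frac{\kappa^2}8-\frac{\alpha_i^2}2\Big),\tag{6}$$

where $A=\mathrm{diag}(A_i)$ and $R=\mathrm{diag}(r_i)$. The Efimov wave in this region is $F=y^{i\nu}\sum_{l=-2}^2F_l\,y^l$, with

$$M(i\nu+l)F_l=2AF_{l+1}+\tfrac14RF_{l-1}\quad(|l|\le2),\qquad F_{\pm3}=0,\qquad e\cdot F_0=1.\tag{7}$$

Eliminating the $F_l$ with $l\neq0$ leaves a $3\times3$ matrix that is Hermitian for real $\nu$. One simple eigenvalue of this matrix crosses zero near $s_0$. This defines a real analytic function $\nu(A,R)$.

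**Theorem.** *Take a model satisfying (i)–(iv), a compact subset of $\mathcal D$, and $\delta>0$. For small $\varepsilon$, there is a real continuous function $S(z)$ that vanishes exactly when Eq. (5) has a non-zero solution. Uniformly in $\hat n$,*

$$S=\sin\Delta-G\,\varepsilon^{s_1}\,d\cdot\Psi(\hat n)+O(\varepsilon^{3-\delta}),\qquad \Delta=\nu\ln\frac1\varepsilon+\Phi+\Theta,\tag{8}$$

*where $G=4M_1'(s_1)/h\approx-0.60$ and*

$$\Phi=\Phi_0(\hat n)+\varepsilon\sum_ir_i\Phi_i(\hat n)+\varepsilon^2\sum_{i\le j}r_ir_j\Phi_{ij}(\hat n),\tag{9}$$

$$\Theta=\Theta_0+\sum_i\Theta_i\alpha_i+\sum_{i\le j}\Theta_{ij}\alpha_i\alpha_j+\Theta_E\kappa^2.\tag{10}$$

*The vectors $d$ and $\Psi$ are orthogonal to $e$. The functions $\Phi_0,\Phi_i,\Phi_{ij},\Psi$ are continuous and are the same for all models. The eleven coefficients of $\Theta$ and the two components of $d$ are constants of the model. Within the class (i)–(iv), they can be varied independently at fixed two-body data.*

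A solution is a trimer in the interior of $\mathcal D$, and a threshold resonance on its boundary. Each one satisfies

$$\Delta=N\pi+(-1)^NG\,\varepsilon^{s_1}d\cdot\Psi+O(\varepsilon^{3-\delta})\tag{11}$$

for some integer $N$. Conversely, any path along which $\Delta$ crosses this window contains a solution.

The functions $\Phi_0$ and $\Psi$ are the phase and the mixed-symmetry tail of the zero-range wave function. The constants $\Theta_0$ and $d$ are the same quantities for the finite-range problem at $z=0$; see Eq. (B3). The other terms follow from the perturbation scheme of Appendix C.

### B. Corrections of integer order

The logarithmic corrections are contained in $\nu$. To first order in $A$, Eq. (7) gives

$$M_0(i\nu)=\mathrm{Re}\;e\cdot A\,M(1+is_0)^{-1}R\,e .$$

Writing $\langle\cdot\rangle$ for the average over the three pairs, we obtain

$$\frac{\nu}{s_0}=1+\zeta_0\langle r\rangle\langle A\rangle+\zeta_1\big(\langle rA\rangle-\langle r\rangle\langle A\rangle\big)+O(A^2),\qquad \zeta_j=\frac1{s_0h}\,\mathrm{Re}\frac1{M_j(1+is_0)}.\tag{12}$$

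Here $A_i=1/a_i+r_i\kappa^2/8+O(\varepsilon^3)$. Since $K(1+is_0)=0.0478+0.5188\,i$, we find $\zeta_0=0.351$ and $\zeta_1=0.563$.

For identical pairs, Eq. (12) reduces to the running parameter of Ref. [9], and $\zeta_0$ agrees with the value 0.351 computed numerically there. The covariance term has no bosonic counterpart.

### C. The correction of fractional order

The last term of Eq. (11) has a simple origin. Unequal short-distance interactions convert part of the Efimov wave into a mixed-symmetry wave, with amplitude $d$. This wave decays as the power $s_1$ towards large distances. There, unequal scattering lengths convert it back, with amplitude $\Psi$.

By symmetry, $d=0$ if the model at $z=0$ is invariant under permutations, and $\Psi=0$ if the $\alpha_i$ are equal. The term is therefore absent for identical bosons.

We can calculate $\Psi$ near unitarity. At $\alpha_i=0$, the zero-range solution is $e\sin s_0\xi$, with $\xi=\ln(y/\kappa)$. Let $\alpha^\perp$ be the vector with components $\alpha_i-\langle\alpha\rangle$. To first order, the mixed component obeys

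$$M_1\varphi=\frac{\alpha^\perp\sin s_0\xi}{\sqrt3\,\kappa\cosh\xi}.$$

We use $\int e^{s\xi}d\xi/\cosh\xi=\pi\sec(\pi s/2)$, continued in $s$, and take the residue at $s_1$. This gives, up to $O(\alpha^2/\kappa^2)$,

$$G\Psi=-\frac{4\pi}{\sqrt3\,h}\,\mathrm{Im}\sec\frac{\pi(s_1+is_0)}2\;\frac{\alpha^\perp}{\kappa}\approx0.508\,\frac{\alpha^\perp}{\kappa}.\tag{13}$$

Thus $d\cdot\Psi$ is not identically zero unless $d=0$. The mixing enters at order $s_1$, in agreement with Birse's counting [13]. At fixed $\hat n$, its sign alternates from one trimer to the next.

### D. The adjusted three-body parameter

We can now assess the method of Ref. [5], in which the cutoff of the contact model is adjusted. We measure its error by the value of its function $S$ at the trimers of the model being described.

**Corollary.** *For any model satisfying (i)–(iv), there is a cutoff $\Lambda(z)$, with $\ln\Lambda$ a polynomial of order two, for which the contact model with the same two-body data has error $O(\varepsilon^{s_1})$. No smooth cutoff has error $o(\varepsilon^{s_1})$ in all directions, unless its vector $d$ coincides with that of the model. If $\Lambda$ is a smooth function of energy alone, the error is at least of order $\varepsilon$ in some directions, unless the three $\Theta_i$ coincide.*

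These coincidences are not generic, since the thirteen constants are independent.

For lithium 6, the recombination peak at 895 G lies on the boundary $\kappa=0$ of $\mathcal D$. The relaxation peaks at 602 G and 685 G lie on the boundary $\kappa=\alpha_1$, and the association measurements lie inside. One condition thus covers the three kinds of data.

Along the atom-dimer threshold, $\alpha_1=\sqrt{|E|}$. A cutoff fitted against energy there should contain a square-root term, which fades much more slowly than a term linear in $E$. This suggests why Ref. [5] found a non-linear variation that persists near the second trimer. We have not tested this interpretation by a fit.

## IV. Conclusion

We have replaced the fitted energy dependence of the three-body parameter by a derived expansion with an error bound. For three distinguishable atoms, the leading variation of this parameter is linear in the three inverse scattering lengths. With that variation and the second-order terms included, a single parameter is accurate up to order $s_1=2.166$, and generically no further. Two more constants extend the accuracy to every order below three.

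The result is asymptotic, so it need not be accurate for the ground-state trimer. We have not treated losses to deep dimers, the interference dips above the lowest threshold, local van der Waals potentials, or unequal masses. A comparison with the lithium data will require the functions in Eq. (9) to be tabulated.

### Appendix A

Here we study two limits of $L$. The *inner* operator $L_{\rm in}$ is $L$ at $z=0$. The *outer* operator is the zero-range one, $L_{\rm out}=M-\alpha/\gamma$, with $\alpha=\mathrm{diag}(\alpha_i)$. We write $L_*$ for either. We set $t=y$ in the first case and $t=\varepsilon/y$ in the second, so that $t\to0$ is always the intermediate region.

Functions are measured with the norm

$$\|\varphi\|^2=\sum_i\int_\kappa^\infty(1-\alpha_i/\gamma)\,\varphi_i^2\,\frac{dy}y ,$$

and sources with the dual norm $\|\cdot\|_*$, in which the weight is inverted. For a fixed $0<\rho<1$, we call $\varphi$ *decaying* if $t^{-\rho}\varphi$ has finite norm, and *tempered* if $t^{\rho}\varphi$ does. These powers are applied only for $t<1$.

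*Fredholm property.* We normalise the diagonal term of $L_*$ to one. Up to a compact operator, $L_*$ is then the direct sum of a Wiener–Hopf operator with symbol $M(s)$ at small $t$ and the identity elsewhere.

For $L_{\rm in}$, this follows from (i)–(iii). For $L_{\rm out}$, the weight $1-\alpha_i/\gamma$ vanishes like $P^2$ at a dimer threshold, but the kernel vanishes like $Pq$. Near $\kappa=0$, the inverse weight is $O(y/\varepsilon)$ at small $y$. The remainder is therefore Hilbert–Schmidt, and it is continuous in $\hat n$ by dominated convergence. This makes all constants below uniform on compact subsets of $\mathcal D$.

A Wiener–Hopf operator with invertible symbol is Fredholm, and its index is given by the winding of the determinant [17]. Hence $L_*$ is Fredholm on both spaces. The zeros $\pm is_0$ make the two indices differ by two, and the symmetry of $L_*$ makes them opposite. The index is $-1$ on decaying functions and $+1$ on tempered ones.

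*Expansions.* Let $L_*w=f$, with $f=ct+O(t^\tau)$ and $0<\tau<3$, $\tau\notin\{1,2,s_1\}$. We restrict $w$ to small $t$. The rest of $w$, and the term $H$, produce sources $c't+O(t^3)$, while $V=O(t)$.

We invert $M$ by Mellin transformation and shift the contour. The bounds obtained are pointwise, because $M(s)^{-1}-1$ decays exponentially along vertical lines. Each iteration gains one power of $t$. Since $M(1)^{-1}=0$, the sources proportional to $t$ produce no such term in $w$.

Thus $w$ is $O(t^\tau)$ plus the terms generated by the zeros that were crossed, among $\pm is_0$, $2$ and $s_1$. The bounds extend to $t\,dw/dt$ when those on $f$ do.

*Sum rule.* For an outer function, we define

$$\hat\varphi(s)=\int_\kappa^\infty\big[y^s-(\kappa^2/y)^s\big]\varphi\,\frac{dy}y,$$

integrating explicit powers by analytic continuation. If $M\varphi=g$, then $M(s)\hat\varphi(s)=\hat g(s)$. If $g$ has no $1/y$ term, $\hat g$ is regular at $s=1$, so that

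$$\hat\varphi(1)=0.\tag{A1}$$

This applies to any tempered solution of $L_{\rm out}\varphi=0$, for which $g=\alpha\varphi/\gamma$. The identity

$$y^2-\kappa^4/y^2=2\gamma\,(y-\kappa^2/y)\tag{A2}$$

then gives $\hat g(2)=2\alpha\hat\varphi(1)=0$. Hence the zero $s=2$ produces no term $t^2$ in such a solution.

### Appendix B

Here we construct the solutions of the two limiting problems.

*The outer problem has no decaying solution.* Such a solution would be $O(t^2)$, so $u=\varphi/\gamma=O(P^{-3})$. The sum rule (A1) reads $\int Pu\,dP=0$.

Let $p^2=P^2+\kappa^2/2$, $p'^2=q^2+\kappa^2/2$ and $Q=p^2+p'^2$. We multiply the zero-range form of Eq. (3) by $p^2u_i$, integrate, and symmetrise in $P$ and $q$. All integrals converge absolutely, and the sum rule allows us to subtract $Pq$ from the kernel:

$$\sum_i\int p^2(\gamma-\alpha_i)u_i^2\,dP=\frac1\pi\iint\Big[Q\,\mathrm{artanh}\frac{Pq}Q-Pq\Big]u(P)\cdot(J-1)u(q)\,dP\,dq.\tag{B1}$$

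Set $v=pP^{1/2}|u|$ and note that $P\,dP=p\,dp$. We have $\gamma-\alpha_i\ge\gamma-\kappa=\frac34P^2/(\gamma+\kappa)$ and $\gamma+\kappa\le2\sqrt2\,p$. The left side is therefore at least $\frac3{8\sqrt2}\int v^2dp$.

On the right, $Pq/Q\le\frac12$, so the bracket lies between $0$ and $0.4\,(Pq)^3/Q^2$. Using $\|J-1\|=2$ and $Pq\le pp'$, we bound the right side by

$$\frac{0.8}\pi\iint\frac{(pp')^{3/2}}{(p^2+p'^2)^2}\,v(p)v(p')\,dp\,dp'\le\frac{0.4}\pi\int v^2dp.\tag{B2}$$

The last step is Schur's test with the function $p^{-1/2}$, together with $\int_0^\infty x\,dx/(1+x^2)^2=\frac12$. Since $3/(8\sqrt2)>0.4/\pi$, we conclude that $u=0$.

*Solutions.* By this result and condition (iv), $L_*$ is injective on decaying functions. The indices then show that it has exactly one tempered solution, up to a factor. Let $\sigma=3-\delta$, with $\delta<1/3$. Appendix A gives

$$\begin{aligned}\psi_{\rm in}&=\mathrm{Re}\big(e^{-i\Theta_0}F\big)+c\,y^2+d\,y^{s_1}+O(y^\sigma),\\ \psi_{\rm out}&=\mathrm{Re}\big(e^{i\Phi_0}\varepsilon^{-is_0}F\big)+\Psi\,t^{s_1}+O(t^\sigma).\end{aligned}\tag{B3}$$

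Here $F$ is taken at $z=0$ in the first line and at $R=0$ in the second. We choose $\Phi_0$ continuous, with $\Phi_0=-\pi/2$ at unitarity.

Let $\tilde\psi$ be the derivative of the Efimov term of $\psi_*$ with respect to its phase, restricted to small $t$. Then $L_*\tilde\psi=c't+O(t^3)$. This source is not the image of a decaying function, since otherwise there would be a second tempered solution. It therefore spans the cokernel, which proves the following.

**Lemma.** *If $f=ct+O(t^\tau)$, with $0<\tau<2$ and $\tau\ne1$, there is a unique real $\theta$ and a unique $w=O(t^\tau)$ such that $L_*(w+\theta\tilde\psi)=f$.*

*Cut powers.* Write $k(x)=\sum_{l\,\rm odd}k_lx^l$ for $x<1$, where $k_l=O(1/l)$. Termwise integration gives, for non-integer $s$,

$$M\big(1_{(a,b)}y^s\big)=1_{(a,b)}M(s)y^s-(J-1)\big[b^sB_s(y/b)-a^sB_s(y/a)\big],\tag{B4}$$

where $B_s(x)=\sum_lk_lx^l/(s-l)$ for $x<1$, and $B_s(x)=\sum_lk_lx^{-l}/(s+l)$ for $x>1$. We call the last two terms of Eq. (B4) *endpoint terms*. Termwise integration of the kernel of $H$ also gives endpoint terms. These formulas define $L_*$ on the growing powers used below.

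*Green's formula.* Let $f$ and $g$ solve the inner equation up to sources that vanish at small $y$. Denote by $f_s$ and $g_s$ their coefficients of $y^s$. We assume that one of them is tempered, and that each remainder times the other function is bounded by a positive power of $y$.

We cut the other function at $y=Y$, use the symmetry of $L_{\rm in}$, and collect the terms independent of $Y$ as $Y\to0$. The integral

$$\int B_s(x)\,x^{s'}\frac{dx}x=\frac{K(s')-K(s)}{s+s'}$$

tends to $-K'(s)$ as $s'\to-s$. We obtain

$$\langle f,L_{\rm in}g\rangle-\langle L_{\rm in}f,g\rangle=-\sum_sf_{-s}\cdot M'(s)g_s.\tag{B5}$$

The same argument shows that the sum vanishes for two solutions of the outer equation.

### Appendix C

Here we build two approximate solutions of Eq. (5). From now on $t=\varepsilon/y$, $y_1=2\varepsilon$ and $y_0=\sqrt\varepsilon$.

On $y_1<y<\lambda$, we write $V=2A/y+Ry/4+V_{\rm out}+V_{\rm in}$. The term $V_{\rm out}=O(t^3)$ is the rest of $\alpha/\gamma+R(\gamma^2-\alpha^2)/2\gamma$. The term $V_{\rm in}=O(y^3)$ comes from the remainder in Eq. (2).

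*Explicit parts.* Besides $F$, we use the mixed-symmetry waves

$$X_+=y^{s_1}\sum_{l=0}^2d_l\,y^{-l},\qquad X_-=t^{s_1}\sum_{l=0}^2\Psi^{(l)}y^l,$$

where $d_0=d$, $\Psi^{(0)}=\Psi$, and for $l=1,2$,

$$M(s_1-l)\,d_l=2A\,d_{l-1},\qquad M(l-s_1)\Psi^{(l)}=\tfrac14R\,\Psi^{(l-1)}.$$

Let $\Phi'=\Phi+\nu\ln(1/\varepsilon)$, and let $\mu$ be a real number of order $\varepsilon^{s_1}$. On $y_1<y<\lambda$, we define

$$\begin{aligned}\Xi_1&=1_{y>y_0}\mathrm{Re}\big(e^{-i\Theta}F\big)+1_{y<y_0}\mathrm{Re}\big(i\mu e^{i\Phi'}F\big)+X_+,\\ \Xi_2&=1_{y>y_0}\mathrm{Re}\big(-i\mu e^{-i\Theta}F\big)+1_{y<y_0}\mathrm{Re}\big(e^{i\Phi'}F\big)+X_-.\end{aligned}$$

Both functions are zero outside this interval. By Eqs. (7) and (B4), $L\Xi_a^\circ$ contains four kinds of terms.

1. *Inner sources.* These are the endpoint terms at $\lambda$, the terms containing $V_{\rm in}$, and the uncancelled terms produced by $Ry/4$. We expand them in $\varepsilon$ at fixed $y$. At order $m\in\{0,1,2,s_1\}$, they have the form $\varepsilon^m[cy+O(y^{\sigma-m})]$. At integer order they are polynomials in $z$.
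2. *Outer sources.* These are the endpoint terms of $M$ at $y_1$, the terms containing $V_{\rm out}$, and the uncancelled terms produced by $2A/y$. At fixed $t$, their order $m$ has the form $\varepsilon^m[ct+O(t^{\sigma-m})]$. At integer order they depend only on $\hat n$ and, polynomially, on $\varepsilon r_i$.
3. *The endpoint term of $H$ at $y_1$.* It is treated below.
4. *A jump source $j_C$*, real-linear in the jump $C$ of the amplitude of $F$ at $y_0$. It consists of the endpoint terms at $y_0$, and of the $O(\varepsilon^{3/2}|C|)$ terms that arise when each of the first two kinds is given one amplitude over the whole interval. To leading order, $j_C=M[1_{y>y_0}\mathrm{Re}(Cy^{is_0})e]$.

*Layers.* We cancel the first two kinds by adding functions that we call inner and outer layers. At order zero, the layers are the parts of $\psi_{\rm in}$ and $\psi_{\rm out}$ not already contained in $\Xi_1$ and $\Xi_2$.

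At each higher order, the Lemma gives a layer $O(\varepsilon^my^{\sigma-m})$ or $O(\varepsilon^mt^{\sigma-m})$, and fixes the corresponding term of the phase. The source at that order also contains the lower layers. They are acted on by the Taylor coefficients of $V$ and $H$ at the inner end, and by $R(\gamma^2-\alpha^2)/2\gamma$ at the outer end. These operations preserve the stated form of the sources.

Inner layers $w$ are defined for all $y>0$ and enter as $w^\circ$. The action of $H$ on their mirror part is counted among the second-order sources.

Orders one and two yield the forms (9) and (10). The outer steps involve only $\hat n$ and the $r_i$, so the functions in Eq. (9) do not depend on the model.

At order $s_1$, we pair the solution at each end with $\psi_*$ in Green's formula. Only the exponents $\pm is_0$ and $\pm s_1$ contribute. Using $M_0'(is_0)=-ih$, we find the same condition at both ends:

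$$\tfrac12h\mu+M_1'(s_1)\,\varepsilon^{s_1}d\cdot\Psi=0,\qquad\text{so}\qquad\mu=-\tfrac12G\,\varepsilon^{s_1}d\cdot\Psi.\tag{C1}$$

*Residual.* An inner layer is $O(\varepsilon^\sigma)$ for $y\lesssim\varepsilon$, and so is its mirror image for all $y>\kappa$. An outer layer is $O(\varepsilon^\sigma)$ for $y\gtrsim1$. The discarded orders $m\ge3$ are $O(\varepsilon^my^{\sigma-m})$ on $y\gtrsim\varepsilon$, or $O(\varepsilon^mt^{\sigma-m})$ on $y\lesssim1$. They are thus also $O(\varepsilon^\sigma)$. Because $M$ commutes with the mirror map, the sources $cy$ cancel before their images are taken.

Two contributions escape these bounds. The first is the term $cy^2$ in $\psi_{\rm in}$, which has size $\varepsilon^2$ at $y\sim\varepsilon$. By Eq. (A2),

$$V_i\,(y^2)^\circ=2\sqrt3\,P/a_i(i\gamma),$$

which is odd and analytic in $P$. It equals $f^\circ$, where $f$ agrees up to $O(\varepsilon^3y)$ with the second-order Taylor expansion of $V_iy^2$ in $z$. That expansion is the one used in the layer equations, so the residual is $O(\varepsilon^3)$.

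The second is the action of $H$ on the outer layers, together with its endpoint term at $y_1$. The kernel of $H$ is linear in $y'$ up to $O(y'^3)$. Up to $O(\varepsilon^\sigma)$, the contribution is therefore proportional to $\hat\varphi(1)$ for the outer solutions of orders zero and one.

Both moments vanish by Eq. (A1). At order one, the source $R(\gamma^2-\alpha^2)\psi_{\rm out}/2\gamma$ has no $1/y$ term, precisely because $\psi_{\rm out}$ has no $t^2$ term.

These bounds also hold in the dual norm. At a dimer threshold, each residual term either contains the factor $1-\alpha_i/\gamma$, or is a mirror-odd $C^1$ function and vanishes like $P$. Near $\kappa=0$, the large potential $\alpha/\gamma$ acts on inner layers that vanish faster than $y^{1/2}$, because $\sigma-s_1>1/2$.

The two completed functions $\varphi_1,\varphi_2$ therefore satisfy

$$L\varphi_a=j_{C_a}+O(\varepsilon^\sigma),\qquad C_1=e^{-i\Theta}-i\mu e^{i\Phi'},\qquad C_2=-i\mu e^{-i\Theta}-e^{i\Phi'}.\tag{C2}$$

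### Appendix D

Here we pass from approximate to exact solutions by bordering the operator $L$ [18].

Let $\ell_1$ and $\ell_2$ be overlaps on fixed windows at $y\sim1$ and $y\sim\varepsilon$, normalised by $\ell_1(\psi_{\rm in})=\ell_2(\psi_{\rm out})=1$. Define the weight $W=\min\{1,\max(y,t)\}^\delta$. We claim that, for small $\varepsilon$,

$$\|W\varphi\|+\varepsilon^{\delta/2}|C|\le{\rm const}\,\Big(\|W(L\varphi-j_C)\|_*+|\ell_1(\varphi)|+|\ell_2(\varphi)|\Big).\tag{D1}$$

We first consider three model problems. For $L_{\rm in}$ and $L_{\rm out}$, the corresponding estimate holds because each is Fredholm on tempered functions, with a one-dimensional kernel on which $\ell_a$ does not vanish.

In the middle, let $x=\ln(y/y_0)$. The operator $M$ is Fredholm on the whole line with weight $e^{\delta|x|}$. Suppose that $M\varphi$ equals the leading form of $j_C$, with $\varphi$ in this space. Then $\varphi-1_{x>0}\mathrm{Re}(Cy^{is_0})e$ is annihilated by $M$, so it is an Efimov wave. It decays as $x\to-\infty$, so it is zero. Decay as $x\to+\infty$ then gives $C=0$ and $\varphi=0$. This proves the middle estimate.

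We now take a partition of unity that varies slowly in $\ln y$ across $(\varepsilon^{7/8},\varepsilon^{5/8})$ and $(\varepsilon^{3/8},\varepsilon^{1/8})$. On each of the three pieces, $L$ differs from the model operator by $o(1)$ in the weighted norm. The source $j_C$ is concentrated in the middle piece.

The commutators of $L$ with the partition are $O(1/|\ln\varepsilon|)$, because the kernels decay like $e^{-|\ln(y/y')|}$, faster than $W$ varies. Adding the three estimates and absorbing the small terms proves Eq. (D1).

At fixed $\varepsilon$, the normalised operator $L$ is the identity plus a compact operator. The system

$$L\varphi=j_C,\qquad \ell_1(\varphi),\ \ell_2(\varphi)\ \text{prescribed},$$

thus has index zero. By Eq. (D1), it has a unique solution $(\varphi,C)$, which is continuous in $z$.

Prescribe the values taken by $\ell_1,\ell_2$ on $\varphi_a$, and call the resulting jump $\tilde C_a$. These two sets of values form a basis, since $\ell_b(\varphi_a)=\delta_{ab}+o(1)$. Hence $L$ has a null vector exactly when $\tilde C_1$ and $\tilde C_2$ are linearly dependent over the reals. This is the vanishing of

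$$S=-\mathrm{Im}\big(\tilde C_1^{\,*}\tilde C_2\big).$$

Equations (C2) and (D1) give $\tilde C_a=C_a+O(\varepsilon^{\sigma-\delta/2})$, while

$$-\mathrm{Im}(C_1^*C_2)=\sin\Delta+2\mu+O(\mu^2).$$

Inserting Eq. (C1) and renaming $\delta$, we obtain Eq. (8).

### Appendix E

Here we prove the independence of the constants and the Corollary.

*Independence.* For $c\perp e$, let $\psi_c$ be the inner solution growing like $c\,y^{-s_1}$, as constructed at order $s_1$ in Appendix C. For a small change $\delta H$, Eq. (B5) gives

$$\delta\Theta_0=\frac2h\langle\psi_{\rm in},\delta H\psi_{\rm in}\rangle .$$

When $\delta\Theta_0=0$, it also gives $M_1'(s_1)\,c\cdot\delta d=-\langle\psi_c,\delta H\psi_{\rm in}\rangle$.

The functions $\psi_{\rm in}$ and $\psi_c$ have different asymptotics, so they are linearly independent on some interval $(y_*,\lambda)$. Choose smooth functions $p,q$ supported there, with

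$$\langle q,\psi_{\rm in}\rangle=1,\qquad\langle p,\psi_{\rm in}\rangle=\langle q,\psi_c\rangle=0,$$

and with $\langle p,\psi_c\rangle$ arbitrary.

The term $|p\rangle\langle q|+|q\rangle\langle p|$ moves $d$ in any direction at fixed $\Theta_0$. The term $|q\rangle\langle q|$, multiplied by a monomial in $z$, moves the coefficient of that monomial in $\Theta$. It leaves the other coefficients of equal or lower order unchanged. These perturbations respect (i)–(iv), with a smaller $\lambda$. Their Jacobian is triangular and invertible, which completes the proof of the Theorem.

*Condition (iv).* If (iv) fails, the decaying solutions form a finite-dimensional space. Add to $H$ a weak positive finite-rank term built from their restrictions to $y>y_*$, with $y_*$ small. This term is positive definite on that space, so first-order perturbation theory removes all of them.

*Corollary.* As $\Lambda\to0$, the rescaled inner operator of the contact model tends in norm to scalar Wiener–Hopf operators with symbols $M_0$ and $M_1$. On decaying functions, their indices are $-1$ and $0$. A scalar Fredholm Wiener–Hopf operator of non-positive index is injective [17]. Hence (iv) holds for small $\Lambda$.

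By scaling, $\Theta_0=s_0\ln\Lambda+\vartheta(\Lambda)$, with $\vartheta$ smooth up to $\Lambda=0$. Thus $\Theta_0$ takes every value modulo $2\pi$, with non-zero derivative. Adding monomials to $\ln\Lambda$ then matches the other ten coefficients of $\Theta$, order by order. The two functions $S$ differ by $O(\varepsilon^{s_1})$.

Conversely, let $\Theta^{\rm c}$, $d^{\rm c}$ and $S^{\rm c}$ belong to a contact model with any smooth cutoff. If $\Theta^{\rm c}_0\ne\Theta_0$ modulo $\pi$, the error is of order one. Otherwise we choose signs so that $\Theta^{\rm c}_0=\Theta_0$.

Along any fixed direction, $S$ changes sign infinitely often as $\varepsilon\to0$. At these trimers, Eq. (8) gives

$$S^{\rm c}=\pm(\Theta^{\rm c}-\Theta)+G\,\varepsilon^{s_1}(d-d^{\rm c})\cdot\Psi+O(\varepsilon^{3-\delta}).$$

If $d\ne d^{\rm c}$, Eq. (13) provides a direction in which the second term is non-zero. The first term is a polynomial of degree at most two in $\varepsilon$, so it either vanishes or dominates the second. Hence $|S^{\rm c}|\ge{\rm const}\,\varepsilon^{s_1}$.

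Finally, if $\Lambda$ depends only on energy, the three $\Theta^{\rm c}_i$ are fixed by $\Lambda(0)$. The error then contains the first-order term $\sum_i(\Theta^{\rm c}_i-\Theta_i)\alpha_i$.
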